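\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\mnorm}[1]{\left\Vert #1 \right\Vert_{\max}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\C}{\mathrm{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Sharp Random Paving]{The sharp random paving bound for \\ uniformly bounded matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Split the coordinates of an $n \times n$ contraction at random into $m$ blocks. Bourgain and Tzafriri, and later Tropp, proved that the diagonal blocks have small norm when $m$ is a large constant and the entries are at most $(\log n)^{-1-\gamma}$. This paper treats the critical scale, where the entries are at most $c/\log n$, and finds the exact worst-case limit of the norm for every $m$ and $c$. The limit equals $2\sqrt{m-1}/m$ until $c$ reaches a threshold of order $\sqrt{(\log m)/m}$. It then increases according to a variational formula, and it reaches one exactly at $c = \log m$. The proof combines Walsh expansions with a container argument.
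\end{abstract}

\maketitle

\section{Introduction}

This paper determines how well a random partition paves a matrix with small entries. For $I \subset [n] = \{1, \dots, n\}$, let $P_I$ be the projector onto the coordinates in $I$. A partition $\{I_1, \dots, I_m\}$ of $[n]$ is an \emph{$(m,\eps)$-paving} of a matrix $A$ when
$$
\norm{\sum\nolimits_{j=1}^m P_{I_j} A P_{I_j}} \leq \eps \norm{A}.
$$
Here $\norm{\cdot}$ is the spectral norm, and $\mnorm{A}$ will denote the largest modulus of an entry. Matrices may be complex.

In their solution of the Kadison--Singer problem, Marcus, Spielman and Srivastava \cite{MSS15} proved that every matrix with zero diagonal has an $(m,\eps)$-paving with $m = m(\eps)$. The optimal order is $m = O(\eps^{-2})$ \cite{RS21}, and there are now polynomial-time algorithms for Kadison--Singer \cite{EJ26}. These partitions are built from the matrix. A \emph{random partition}, in which each coordinate picks its block independently and uniformly, ignores the matrix and therefore needs a hypothesis on the entries.

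\begin{problem}[Random Paving Problem]
Suppose that $\norm{A} \leq 1$ and $\mnorm{A} \leq \mu$. How large can the diagonal blocks of a random partition into $m$ parts be?
\end{problem}

The strongest results that we know are the following.
\begin{enumerate}
\item If $\mu = (\log n)^{-1-\gamma}$ and $n$ is large, then a constant number of blocks gives norm at most $\eps$. This is due to Bourgain and Tzafriri \cite{BT91}. Tropp's proof \cite{Tro08a} uses $m = (0.01\eps)^{-2(1+\gamma)/\gamma}$.
\item If $\mu = 2\log m/\log n$, the expected norm can be at least $1/2$ \cite[Ex.~2.2]{BT91}.
\item The estimates in \cite{Tro08b,CD12} allow $\mu$ of order $1/\log n$, but they need $m \gtrsim \log n$ when the columns of $A$ have unit norm.
\end{enumerate}

We find the exact answer when $\mu = c/\log n$. Fix $\delta \in (0,1/2)$, and put $\sigma = \sqrt{\delta(1-\delta)}$. Let $R = R_\delta$ be a diagonal matrix whose entries $r_j$ are independent 0--1 variables with mean $\delta$. Each block of a random partition follows this model with $\delta = 1/m$. The entropy cost of raising the mean from $\delta$ to $\delta + d$ is
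$$
h(d) = (\delta+d)\log\frac{\delta+d}{\delta} + (1-\delta-d)\log\frac{1-\delta-d}{1-\delta}.
$$
A \emph{tilt} is a diagonal matrix $D$ with entries $d_j \in [0,1-\delta]$, and $\Ent(D) = \sum_j h(d_j)$. Define
\begin{equation} \label{eq:kappa}
\kappa(c) = \sup\bigl\{ \Vert D^{1/2} B D^{1/2} \Vert : \norm{B} \leq 1, \ \mnorm{B} \Ent(D) \leq c \bigr\},
\end{equation}
where $B$ and the tilt $D$ are square matrices of any common order. Finally, set
$$
\Phi(\delta,c) = J(\kappa(c)), \qquad
J(y) = \begin{cases} 2\sigma, & y \leq \sigma, \\ y + \sigma^2/y, & y \geq \sigma. \end{cases}
$$

\begin{thm}[Sharp Random Paving] \label{thm:paving}
Fix $m \geq 3$ and $c > 0$. Let $\mathcal{A}_n(c)$ be the set of $n \times n$ matrices with $\norm{A} \leq 1$ and $\mnorm{A} \leq c/\log n$. For a random partition and each $\eps > 0$,
$$
\lim_{n \to \infty} \ \sup_{A \in \mathcal{A}_n(c)} \Prob\Bigl\{ \norm{\sum\nolimits_{j=1}^m P_{I_j} A P_{I_j}} > \Phi(1/m,c) + \eps \Bigr\} = 0.
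$$
There are matrices $A_n \in \mathcal{A}_n(c)$ for which this norm converges in probability to $\Phi(1/m,c)$. Both statements also hold for $\norm{R_\delta A R_\delta}$, with limit $\Phi(\delta,c)$, for every $\delta \in (0,1/2)$.
\end{thm}

Since $2\sigma \to 1$ as $\delta \uparrow 1/2$, monotonicity shows that the worst-case limit is one for $\delta \geq 1/2$. The next theorem describes $\Phi$. The symbol $\asymp$ hides universal constants.

\begin{thm}[The Limit] \label{thm:limit}
Write $\ell = \log(1/\delta)$.
\begin{enumerate}
\item[(a)] There is a threshold $c_0(\delta) \geq 2\sigma^2$ such that $\Phi(\delta,c) = 2\sigma$ if and only if $c \leq c_0(\delta)$.
\item[(b)] $\Phi(\delta,c) < 1$ if and only if $c < \ell$.
\item[(c)] $\Phi(\delta,h(y)) = J(y)$ for $1-2\delta \leq y \leq 1-\delta$. When $\delta \geq (5-\sqrt5)/10$, this holds for all $y \in (0,1-\delta]$.
\item[(d)] $c_0(\delta) \asymp \sqrt{\delta\ell}$, and
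$$
\Phi(\delta,c) \asymp \min\Bigl\{ 1, \ \sqrt{\delta} + \frac{c}{\sqrt{\ell \log(2 + c^2/(\delta\ell))}} \Bigr\}.
$$
\item[(e)] For fixed $c$, we have $\Phi(\delta,c) \sim c/\ell$ as $\delta \to 0$.
\end{enumerate}
\end{thm}

Thus $m = \lceil 4/\eps^2 \rceil$ random blocks give norm below $\eps$ for large $n$ whenever the entries are at most $1/(m\log n)$. This covers every $\gamma > 0$ in (1), and the constant $4$ is optimal. For any fixed $c$, a constant number of blocks still suffices, and the least such number is $\exp((1+o(1))c/\eps)$ as $\eps \to 0$. For $m = 3$ the limit is explicit throughout: it stays at $2\sqrt2/3$ until $c = 0.469\ldots$, and it climbs to one at $c = \log 3$. For smaller $\delta$ we have no closed form for \eqref{eq:kappa} when $c_0(\delta) < c < h(1-2\delta)$.

The number $2\sigma$ is the edge of the Kesten--McKay law. That law is known to describe the bulk spectrum of random submatrices of conference matrices and related frames \cite{MMP21,Kun23}. Outliers that appear at a logarithmic threshold also occur in sparse random graphs \cite{ADK21,TY21}.

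Several of our tools have precedents. Bounding moments by a multiplication operator on polynomials of low degree is a classical Fock space device, recently used for sparse embeddings by Heidary \cite{Hei26}. The function $J$ comes from the algebra of two projections, which is applied to coordinate sampling in \cite{Kun23,Yan26}. The containers follow the idea of Kleitman and Winston \cite{KW82}, and we build them with Maurey's empirical method, as in \cite{RV08}. Covering a rare event by convex sets is standard in nonlinear large deviations \cite{CV11,CD20}. The proof of Theorem~\ref{thm:limit}(c) parallels the replica symmetry criterion of Lubetzky and Zhao \cite{LZ15}.

\section{Problem Simplifications}

We first pass to a Hermitian matrix. Suppose that $\norm{A} \leq 1$ and $\mnorm{A} \leq \mu$. View a vector in $\mathbb{C}^{2n}$ as having $n$ components in $\mathbb{C}^2$, and write $|\cdot|$ for the Euclidean norm. The \emph{dilation} $H$ of $A$ has the $2 \times 2$ blocks
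$$
H_{jk} = \begin{pmatrix} 0 & a_{jk} \\ \overline{a_{kj}} & 0 \end{pmatrix}.
$$
Diagonal $n \times n$ matrices act on $\mathbb{C}^{2n}$ by scaling the components. Then $H$ is a Hermitian contraction, and
\begin{equation} \label{eq:small}
\norm{P_Y H P_Z} \leq \mu\sqrt{|Y|\,|Z|} \qquad\text{for $Y, Z \subset [n]$}.
\end{equation}
The eigenvalues of $X = RHR$ are the singular values of $RAR$ and their negatives.

Next, consider random vectors $f \in \mathbb{C}^{2n}$ that are functions of $r_1, \dots, r_n$. Put $\ip{f}{g} = \E f^* g$ and $\norm{f}^2 = \ip{f}{f}$. The Walsh functions $\chi_S = \prod_{j \in S} (r_j - \delta)/\sigma$ form an orthonormal basis, so
$$
f = \sum\nolimits_{S \subset [n]} \hat f(S) \chi_S
\qquad\text{and}\qquad
\ip{f}{Hf} = \sum\nolimits_S \hat f(S)^* H \hat f(S).
$$
The \emph{degree} of $f$ is the largest $|S|$ with $\hat f(S) \neq 0$. If $f = Rf$, then on average the coefficient $\hat f(S)$ has most of its mass on $S$ itself.

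\begin{prop}[Walsh Mass] \label{prop:mass}
If $f_j = r_j f_j$, then $\sum_{S \ni j} |\hat f_j(S)|^2 = (1-\delta) \E |f_j|^2$.
\end{prop}

\begin{proof}
Write $f_j = r_j g$, where $g$ does not depend on $r_j$. The sum equals $\E |(r_j - \delta) g|^2 = \sigma^2 \E|g|^2$, while $\E|f_j|^2 = \delta \E|g|^2$.
\end{proof}

We exploit this fact through a matrix inequality.

\begin{prop}[Quadratic Majorant] \label{prop:major}
For $\alpha > 1$ and every Hermitian $G$,
$$
H \preceq \alpha I - (\alpha^2 - 1)\bigl[ 2G - G(\alpha I + H) G \bigr].
$$
\end{prop}

\begin{proof}
Put $N = \alpha I + H \succ 0$. Since $H^2 \preceq I$, we have $\alpha I - H \succeq (\alpha^2-1)N^{-1}$. Expanding $(N^{-1} - G) N (N^{-1} - G) \succeq 0$ gives $N^{-1} \succeq 2G - GNG$.
\end{proof}

These two observations already give a nonasymptotic estimate, whose proof is the model for the main argument.

\begin{prop}[Moment Bound] \label{prop:moment}
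For every positive integer $p$,
$$
\bigl( \E \norm{RAR}^{2p} \bigr)^{1/2p} \leq (\delta n)^{1/2p} \bigl[ 2\sigma + (1-2\delta)(p+1)\mu \bigr].
$$
\end{prop}

\begin{proof}
Let $\lambda$ be the quantity in brackets, and take $\alpha = \sigma/\delta$. For $|S| \leq p+1$, Proposition~\ref{prop:major} with $G = P_S/\alpha$ and \eqref{eq:small} give
$$
\pm H \preceq \alpha I - \bigl[ \alpha - \alpha^{-1} - (1-\alpha^{-2})(p+1)\mu \bigr] P_S.
$$
Let $\mathcal{K}$ be the space of random vectors $f = Rf$ of degree at most $p+1$. Evaluate the inequality at $\hat f(S)$, sum over $S$, and use Proposition~\ref{prop:mass}. The result is $|\ip{f}{Xf}| \leq \lambda \norm{f}^2$ on $\mathcal{K}$, so the compression of $X$ to $\mathcal{K}$ has norm at most $\lambda$. For a standard basis vector $e$, all of $Re, Xe, \dots, X^p e$ lie in $\mathcal{K}$. Hence $\norm{X^p e}^2 \leq \lambda^{2p}\delta$. Summing over $e$ yields $2\E\norm{RAR}^{2p} \leq \E \tr X^{2p} \leq 2n\delta\lambda^{2p}$.
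\end{proof}

When $n \geq 2$ and $\mu\log n \leq 1$, the choice $p = \lceil \sqrt{(\log n)/\mu}\, \rceil$ gives
$$
\E\norm{RAR} \leq 2\sigma + O(\sqrt{\mu\log n}).
$$
At the critical scale we must use degrees of order $1/\mu$, and $P_S H P_S$ is no longer negligible.

\section{The Main Result}

The upper bound in Theorem~\ref{thm:paving} follows from a tail estimate for individual matrices, valid in every dimension. Define
$$
\kappa(A,L) = \max\bigl\{ \Vert D^{1/2} A D^{1/2} \Vert : \text{$D$ is a tilt and } \Ent(D) \leq L \bigr\}.
$$

\begin{thm} \label{thm:main}
Fix $\delta \in (0,1/2)$, $c > 0$ and $\eps \in (0,1)$. There are $\mu_0, \C > 0$, depending only on these parameters, with the following property. Let $0 < \mu \leq \mu_0$ and $0 \leq L \leq c/\mu$. Every $n \times n$ matrix with $\norm{A} \leq 1$ and $\mnorm{A} \leq \mu$ satisfies
$$
\Prob\bigl\{ \norm{RAR} > J(\kappa(A,L)) + \eps \bigr\} \leq n \exp\bigl( -L + \C\log^3(1/\mu) \bigr).
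$$
\end{thm}

Section~\ref{sec:lower} supplies the matching examples.

\begin{prop} \label{prop:lower}
Fix $\delta \in (0,1/2)$ and $c, \eps > 0$. There are $A_n \in \mathcal{A}_n(c)$ such that $\Prob\{ \norm{R A_n R} > \Phi(\delta,c) - \eps \} \to 1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:paving} from Theorem \ref{thm:main} and Proposition \ref{prop:lower}]
The function $h$ is convex with $h(0) = 0$. Replacing $D$ by $tD$ therefore shows that
\begin{equation} \label{eq:scale}
\kappa(tc) \geq t\kappa(c) \qquad\text{for $0 < t \leq 1$}.
\end{equation}
Since $\kappa$ is nondecreasing, it is continuous on $(0,\infty)$. Choose $c' > c$ with $\Phi(\delta,c') \leq \Phi(\delta,c) + \eps/2$. Apply Theorem~\ref{thm:main} with parameters $c'$ and $\eps/2$, with $\mu = c/\log n$ and $L = c'/\mu$. We have $\kappa(A,L) \leq \kappa(c')$, so
$$
\Prob\{ \norm{RAR} > \Phi(\delta,c) + \eps \} \leq n^{1 - c'/c + o(1)}
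$$
uniformly on $\mathcal{A}_n(c)$. For a random partition, take a union bound over the $m$ blocks. The lower bound follows from Proposition~\ref{prop:lower}, applied to one block with $\eps$ tending to zero slowly.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We prove the theorem here, apart from two propositions that are established in Sections~\ref{sec:cont} and~\ref{sec:mean}. Set
$$
y = \max\{\sigma, \kappa(A,L)\}, \qquad \alpha = y/\delta, \qquad \lambda = J(y) = \delta\alpha + (1-\delta)/\alpha.
$$
Then $1 < \sigma/\delta \leq \alpha \leq 1/\delta$. The symbol $\C_\delta$ denotes constants that depend only on $\delta$. It suffices to prove the theorem with $\C_\delta\eps$ in place of $\eps$. Put $K = 4c/\eps^2 + 3$, and assume throughout that $\mu$ is small in terms of $\delta$, $c$ and $\eps$.

\subsection{Step 1: Containers}

The first step isolates the part of a set $S$ on which $H$ is large. We cover it by a set $T$ that can be read off from a random sample of $S$.

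\begin{prop}[Containers] \label{prop:cont}
Fix $K \geq 1$ and $\eps \in (0,1)$. There is a constant $\C_1 = \C_1(K,\eps)$ such that, for $\mu \leq \mu_1(K,\eps)$, we can find a family $\cV$ of subsets of $[n]$, called pieces, and a set $T(F) \subset [n]$ for each $F \subset [n]$, with these properties.
\begin{enumerate}
\item[(i)] $|\cV| \leq n\exp(\C_1\log^3(1/\mu))$. Each piece and each $T(F)$ has at most $\C_1/\mu$ elements.
\item[(ii)] $T(F)$ is the disjoint union of a subfamily $\cV(F) \subset \cV$. If $j$ and $k$ lie in different members of $\cV(F)$, then $\norm{H_{jk}} < \mu^2$.
\item[(iii)] Let $U$ contain each coordinate independently with probability $\eps$. If $|S| \leq K/\mu$, then $T = T(S \cap U)$ satisfies $\norm{P_{S \setminus T} H P_{S \cup T}} \leq \eps$ with probability at least $1-\eps$.
\end{enumerate}
\end{prop}

\subsection{Step 2: Estimate on One Piece}

For $V \subset [n]$, write $H_V = P_V H P_V$ and $M_V = H_V(\alpha I + H_V)^{-1}$. The event
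$$
\cB_V = \{ \lambda_{\max}(R M_V R) > \delta + \eps \}
$$
depends only on the selectors in $V$.

\begin{prop}[Mean-Field Estimate] \label{prop:mean}
If $|V| \leq \C_1/\mu$, then $\Prob(\cB_V) \leq \C_2 e^{-L}$, where $\C_2$ depends only on $\delta$, $\eps$ and $\C_1$.
\end{prop}

\subsection{Step 3: Vectors of Low Degree}

Let $f = Rf$ have degree at most $K/\mu$, and let $U$ be independent of $R$. We claim that
\begin{equation} \label{eq:form}
\ip{f}{Xf} \leq (\lambda + \C_\delta\eps)\norm{f}^2 + \alpha \sum_{V \in \cV} \E_U \E\bigl[ \mathbf{1}_{\cB_{V \setminus U}} |P_V f|^2 \bigr].
\end{equation}

Fix $U$, and abbreviate $V' = V \setminus U$. Given $S$, put $F = S \cap U$, $T = T(F)$ and $Z = S \setminus (T \cup U)$. Define
$$
\tilde H = \sum_{V \in \cV(F)} H_{V'}, \qquad
G_S = \alpha^{-1} P_Z + \sum_{V \in \cV(F)} P_{V'}(\alpha I + H_{V'})^{-1}.
$$
Then $G_S(\alpha I + \tilde H)G_S = G_S$ and $0 \preceq G_S \preceq (\alpha-1)^{-1} I$. Let $\Delta(S,U) = \norm{P_{S \setminus T} H P_{S \cup T}}$. By (ii), the compression of $H - \tilde H$ to $Z \cup (T \setminus U)$ has norm at most $2\Delta(S,U) + \mu^2|T|$. Since $\mu^2|T| \leq \eps$, Proposition~\ref{prop:major} gives
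\begin{equation} \label{eq:pointwise}
H \preceq \alpha I - (\alpha^2-1)G_S + \C_\delta\bigl(\Delta(S,U) + \eps\bigr) I.
\end{equation}
Evaluate \eqref{eq:pointwise} at $\hat f(S)$, and sum over $S$. The left side becomes $\ip{f}{Xf}$. By (iii), $\E_U \Delta(S,U) \leq 2\eps$, so the last term contributes at most $\C_\delta\eps\norm{f}^2$ on average over $U$.

For the main term, group the sets $S$ according to $F$. Write
$$
f = \sum_{F \subset U} \chi_F f^F, \qquad f^F = \sum_{S : S \cap U = F} \hat f(S)\chi_{S \setminus F}.
$$
The vector $f^F$ depends only on the selectors outside $U$, and $f^F_j = r_j f^F_j$ for $j \notin U$. Fix $F$. The matrices $\alpha I - (\alpha^2-1)G_S$ with $S \cap U = F$ share a block diagonal structure with three kinds of block.
\begin{itemize}
\item A coordinate $j \in U$ contributes $\alpha \E|f^F_j|^2$.
\item For $j \notin T \cup U$, the block is $\alpha - (\alpha - \alpha^{-1})\mathbf{1}_{j \in S}$. By Proposition~\ref{prop:mass}, it contributes $\lambda \E|f^F_j|^2$.
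\item For $V \in \cV(F)$, the block on $V'$ is $\alpha^{-1} I + (\alpha - \alpha^{-1})M_{V'}$, which is the same for all these $S$. By Parseval's identity, it contributes
$$
\E\bigl[ \alpha^{-1}|g|^2 + (\alpha - \alpha^{-1})\, g^* M_{V'} g \bigr], \qquad g = P_{V'} f^F = Rg.
$$
The integrand is at most $(\lambda + \alpha\eps)|g|^2$ outside $\cB_{V'}$. It is always at most $\alpha|g|^2$, because $G_S \succeq 0$.
\end{itemize}
Now sum over $F$. The first kind totals $\alpha\norm{P_U f}^2$, whose mean over $U$ is $\alpha\eps\norm{f}^2$. The event $\cB_{V'}$ does not involve the selectors in $U$, so
$$
\sum\nolimits_F \E\bigl[ \mathbf{1}_{\cB_{V'}} |P_{V'} f^F|^2 \bigr] = \E\bigl[ \mathbf{1}_{\cB_{V'}} |P_{V'} f|^2 \bigr]
\qquad\text{for each $V \in \cV$}.
$$
Averaging over $U$ proves \eqref{eq:form}.

\subsection{Step 4: A Polynomial Filter}

Let $\lambda' = \lambda + \C_\delta\eps$ be the coefficient in \eqref{eq:form}. We may assume that $\lambda' + \eps < 1$. Put $k = \lceil 4c/(\eps^2\mu) \rceil$, and define a polynomial of degree at most $k+1$ by
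$$
\phi(x) = x \cdot \Prob\Bigl\{ \operatorname{Bin}\Bigl(k, \frac{1+x}{2}\Bigr) \geq k\,\frac{1 + \lambda' + \eps/2}{2} \Bigr\}, \qquad -1 \leq x \leq 1.
$$
Clearly $|\phi| \leq 1$. Hoeffding's inequality gives $\phi^2 \leq e^{-k\eps^2/4} \leq e^{-L}$ on $[-1,\lambda']$. It also gives $\phi(x) \geq x/2 \geq \sigma$ on $[\lambda' + \eps, 1]$.

Each column $f$ of $\phi(X)$ satisfies $f = Rf$ and has degree at most $k + 2 \leq K/\mu$. Sum \eqref{eq:form} over the columns. The squared Frobenius norm of $P_V\phi(X)$ is at most $2|V|$, so Proposition~\ref{prop:mean} yields
$$
\E\tr\bigl[ \phi(X)^2 (X - \lambda' I) \bigr] \leq \alpha\,|\cV| \cdot \frac{2\C_1}{\mu} \cdot \C_2 e^{-L}.
$$
Each of the $2n$ eigenvalues contributes at least $-2e^{-L}$ to the trace. An eigenvalue above $\lambda' + \eps$ contributes at least $\sigma^2\eps$. Therefore
$$
\sigma^2\eps \, \Prob\{ \norm{RAR} > \lambda' + \eps \} \leq \bigl( 4n + 2\alpha\C_1\C_2|\cV|/\mu \bigr) e^{-L}.
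$$
The bound on $|\cV|$ completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Container Estimate} \label{sec:cont}

This section proves Proposition~\ref{prop:cont}. Constants and $o(1)$ terms depend only on $K$ and $\eps$, and $\mu \to 0$. Set
$$
t = \eps\sqrt{\frac{\mu}{2K}}, \quad s_0 = \frac{8K}{\eps^2}, \quad \beta = \frac{\eps^2}{4s_0}, \quad b_* = \lceil e^{(K+1)/\beta} \rceil, \quad \nu = \lceil \log^2(1/\mu) \rceil.
$$
Call $j$ and $k$ \emph{adjacent} if $j = k$ or $\norm{H_{jk}} \geq \mu^2$. Since $\sum_k \norm{H_{jk}}^2 \leq 2$, each coordinate has at most $\mu^{-5}$ neighbors. Let $H'$ be obtained from $H$ by deleting the blocks with norm below $\mu^2$.

Consider the grid of points $z \in \mathbb{C}^2$ with $|z| \leq 1/\mu$ whose four real coordinates lie in $\mu\mathbb{Z}$. It has at most $\mu^{-9}$ points. A \emph{seed} is a vector $w$ with all components in the grid and at most $\nu$ of them nonzero. Put
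$$
N(w) = \{ j : |(H'w)_j| \geq 3t/4 \},
$$
and call $w$ \emph{admissible} if $|N(w)| \leq s_0/\mu$.

\begin{lemma} \label{lem:seed}
Let $u$ be a unit vector with at most $b_* s_0/\mu$ nonzero components. There is an admissible seed $w$ such that $N(w)$ contains every $j$ with $|(Hu)_j| \geq t$.
\end{lemma}

\begin{proof}
Put $\theta = \sum_k |u_k| = O(\mu^{-1/2})$. Every component of $(H - H')u$ has norm at most $\mu^2\theta = o(t)$. Choose $k$ with probability $|u_k|/\theta$, and form the vector whose only nonzero component is $\theta u_k/|u_k|$, in position $k$. Let $\tilde u$ be the average of $\nu$ independent copies.

The component $(H'\tilde u)_j$ is an average of $\nu$ independent vectors with mean $(H'u)_j$ and norm at most $\mu\theta = O(t)$. By Hoeffding's inequality, it differs from its mean by more than $t/8$ with probability $e^{-\Omega(\nu)}$. Only the $O(\mu^{-6})$ neighbors of the support of $u$ matter. Hence some outcome has error at most $t/8$ for every $j$.

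Round the real coordinates of this $\tilde u$ toward zero to get a seed $w$. This changes each $(H'\tilde u)_j$ by at most $2\nu\mu^2 = o(t)$. Thus $|(H'w - Hu)_j| \leq t/4$ for all $j$, and
$$
\{ j : |(Hu)_j| \geq t \} \subset N(w) \subset \{ j : |(Hu)_j| \geq t/2 \}.
$$
The last set has at most $4/t^2 = s_0/\mu$ elements.
\end{proof}

A \emph{container of order $b$} is a set $T = N(w_1) \cup \dots \cup N(w_b)$, given with its list of admissible seeds. We allow $0 \leq b \leq b_*$, so $|T| \leq b_* s_0/\mu$. Define $T(F)$ to be a container that maximizes the score
$$
\frac{\mu}{\eps}\,|F \cap T| - \beta\log(1+b),
$$
with ties broken by a fixed rule.

\begin{proof}[Proof of (i) and (ii)]
Given a container $T$, let $\Sigma$ be the union of the supports of its seeds. Join two points of $\Sigma$ when their graph distance is at most three. For each connected component $\Sigma'$, let $V$ consist of the points of $T$ adjacent to $\Sigma'$. The nonempty sets $V$ partition $T$, and points in different ones are not adjacent. Let $\cV$ consist of all such sets, over all containers.

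The piece $V$ equals $\bigcup_i N(P_{\Sigma'} w_i)$, so it is determined by the restrictions of the seeds to $\Sigma'$. The set $\Sigma'$ has at most $b_*\nu$ points. It is therefore the range of a walk with $2b_*\nu$ steps, each of length at most three, which leaves at most $n\mu^{-30b_*\nu}$ choices. Given $\Sigma'$, there are at most $\mu^{-9b_*^2\nu}$ choices for the restricted seeds, after padding the list with zeros. This bounds $|\cV|$.
\end{proof}

\begin{proof}[Proof of (iii)]
Fix $S$ with $|S| \leq K/\mu$, and put $F = S \cap U$. The set $N(w) \cap S$ is determined by the restriction of $w$ to the at most $K\mu^{-6}$ neighbors of $S$. Hence the containers have only $\exp(O(\log^3(1/\mu)))$ distinct intersections with $S$. For each of them, Hoeffding's inequality gives
$$
\Prob\bigl\{ \bigl| |F \cap T| - \eps|S \cap T| \bigr| > \mu^{-2/3} \bigr\} \leq 2\exp(-2\mu^{-1/3}/K).
$$
With probability at least $1-\eps$, therefore, the score of every container equals
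\begin{equation} \label{eq:score}
\mu|S \cap T| - \beta\log(1+b) + o(1),
\end{equation}
with a uniform error term. Assume that this event occurs, and let $T = T(F)$ have order $b$. Its score is at least that of the empty container. Thus $\beta\log(1+b) < K+1$, and so $b + 1 \leq b_*$.

Suppose that $|P_{S \setminus T} Hu| > \eps$ for a unit vector $u$ supported on $S \cup T$. This support has at most $(b+1)s_0/\mu$ points, so $|(Hu)_j|^2 \leq (b+1)s_0\mu$ for all $j$. The coordinates $j \in S$ with $|(Hu)_j| < t$ contribute at most $Kt^2/\mu = \eps^2/2$ to $|P_{S \setminus T}Hu|^2$. It follows that at least
$$
\frac{\eps^2}{2(b+1)s_0\mu} = \frac{2\beta}{(b+1)\mu}
$$
coordinates of $S \setminus T$ satisfy $|(Hu)_j| \geq t$. By Lemma~\ref{lem:seed}, one more admissible seed covers all of them. By \eqref{eq:score}, adding it raises the score by at least
$$
\frac{2\beta}{b+1} - \beta\log\frac{b+2}{b+1} - o(1) \geq \frac{\beta}{b_*} - o(1) > 0.
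$$
This contradicts the choice of $T$.
\end{proof}

\section{Proof of Mean-Field Estimate} \label{sec:mean}

We now prove Proposition~\ref{prop:mean}. The point is that $M_V$ is close to a matrix of bounded rank, so the event $\cB_V$ is governed by a bounded number of linear statistics.

The Frobenius norm of $M_V$ is at most $\sqrt2\,\mu|V|/(\alpha-1)$, which is bounded. Discard its eigenvalues of modulus at most $\eps/3$. What remains is $M' = E\Theta E^*$, where $E$ is an isometry supported on $V$ with a bounded number of columns, and $\norm{\Theta} \leq (\alpha-1)^{-1}$. For diagonal $\Pi$ with $0 \preceq \Pi \preceq I$, the matrices
$$
\Pi^{1/2} M' \Pi^{1/2} \qquad\text{and}\qquad Y^{1/2}\Theta Y^{1/2}, \quad\text{where } Y = E^*\Pi E,
$$
have the same nonzero eigenvalues. The square root is uniformly continuous. We can therefore divide $\{0 \preceq Y \preceq I\}$ into at most $\C_2$ convex cells, on each of which $\max\{0, \lambda_{\max}(Y^{1/2}\Theta Y^{1/2})\}$ varies by at most $\eps/3$.

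Let $\cE$ be the event that $E^*RE$ lies in a given cell, and suppose that $\cE$ meets $\cB_V$. It suffices to show that $\Prob(\cE) < e^{-L}$. Put $\Pi = \E[R \mid \cE]$. By convexity, $E^*\Pi E$ lies in the same cell, so
\begin{equation} \label{eq:exceed}
\lambda_{\max}(\Pi^{1/2} M_V \Pi^{1/2}) > \delta.
\end{equation}
The positive part $D$ of $\Pi - \delta I$ is a tilt supported on $V$. Relative entropy with respect to a product measure dominates the sum of the relative entropies of the marginals. Hence $\Ent(D) \leq \log(1/\Prob(\cE))$.

Suppose that $\Prob(\cE) \geq e^{-L}$. Then $D^{1/2} H_V D^{1/2} \preceq yI = \alpha\delta I$. With $N = \alpha I + H_V$, this reads $D^{1/2} N D^{1/2} \preceq \alpha(\delta I + D)$. Put $\Lambda = D(\delta I + D)^{-1}$. We obtain $\Lambda^{1/2} N \Lambda^{1/2} \preceq \alpha I$, which is equivalent to $\Lambda \preceq \alpha N^{-1} = I - M_V$. Therefore
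$$
M_V \preceq I - \Lambda = \delta(\delta I + D)^{-1}.
$$
Since $\Pi \preceq \delta I + D$ and both are diagonal, this contradicts \eqref{eq:exceed}. \qed

\section{Proof of Lower Bound} \label{sec:lower}

To prove Proposition~\ref{prop:lower}, we place a nearly optimal matrix from \eqref{eq:kappa} inside a unitary matrix with small entries. Then we take many copies.

\begin{lemma} \label{lem:unitary}
An $N \times N$ contraction $B$ with $\mnorm{B} \leq \mu \leq 1$ is a principal submatrix of a unitary $W$ of order at most $21N/\mu^2$ with $\mnorm{W} \leq \mu$.
\end{lemma}

\begin{proof}
Choose a power $q$ of five in $[4/\mu^2, 20/\mu^2]$. Let $Z$ be the Paley matrix, whose $(i,j)$ entry is $q^{-1/2}$ times the quadratic character of $i - j$ in $\mathbb{F}_q$. Let $x$ be the vector with all $q$ entries equal to $q^{-1/2}$. Then $Z$ is symmetric, $Zx = 0$, and $Z^2 = I - xx^*$. The matrix
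$$
W = \begin{pmatrix} B & (I - BB^*)^{1/2} \otimes x^* \\ (I - B^*B)^{1/2} \otimes x & -B^* \otimes xx^* + I \otimes Z \end{pmatrix}
$$
is the direct sum of the Halmos unitary dilation of $B$ and a reflection. Its entries outside $B$ have modulus at most $2q^{-1/2}$.
\end{proof}

Let $H$ now be the dilation of a unitary $W$ with $\mnorm{W} \leq \mu$, so that $H^2 = I$. Write $\Xi = R - \delta I$. Fix a set $T$ with $|T| = O(1/\mu)$, and condition on the selectors in $T$. Norms and Walsh expansions refer to the remaining selectors.

\begin{lemma} \label{lem:prop}
Let $w_1$ be a deterministic vector that vanishes on $T$, with $|w_1| \leq 1$. Define $w_{t+1} = P_{T^c} H\Xi w_t$. For fixed $s \neq t$, as $\mu \to 0$,
$$
\norm{w_t} = \sigma^{t-1}|w_1| + o(1), \qquad \ip{w_s}{w_t} = o(1), \qquad \norm{P_T H\Xi w_t} = o(1).
$$
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projector that replaces each coefficient $\hat f(S)$ by $P_S\hat f(S)$. Thus $Qf = 0$ means that, for every $j$, the component $f_j$ does not depend on $r_j$. Define $u_1 = w_1$ and $u_{t+1} = (I - Q)P_{T^c}H\Xi u_t$.

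By induction, $u_t$ is homogeneous of degree $t-1$, and $Qu_t = 0$. Hence $\Xi u_t$ is homogeneous of degree $t$, it has norm $\sigma\norm{u_t}$, and it is fixed by $Q$. Now \eqref{eq:small} gives
$$
\norm{QH\Xi u_t} \leq \mu t \qquad\text{and}\qquad \norm{P_T H\Xi u_t} \leq \mu\sqrt{t|T|}.
$$
Both bounds are $o(1)$. As $H$ is unitary, $\norm{u_{t+1}} = \sigma\norm{u_t} + o(1)$. Another induction gives $\norm{w_t - u_t} = o(1)$, and the claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Put $\mu = c/\log n$, and assume that $\eps < \sigma$. We first construct an approximate eigenvector of $H\Xi$. Let $p$ be a large fixed integer.

\emph{Case 1: $\kappa(c) > \sigma$.} By \eqref{eq:scale}, we can fix $B$ and $D$, of order $N$, such that $\norm{B} \leq 1$ and $\mnorm{B}\Ent(D) < c$, while $y = \Vert D^{1/2}BD^{1/2} \Vert$ satisfies $y > \sigma$ and $J(y) > \Phi(\delta,c) - \eps/3$. Let $k = \lceil \mnorm{B}/\mu \rceil$. Replace each entry $b_{ij}$ by a $k \times k$ block with all entries $b_{ij}/k$. The result is a contraction with entries at most $\mu$, indexed by a set $T$ that consists of $N$ groups of size $k$. Complete it to a unitary $W$ by Lemma~\ref{lem:unitary}.

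Let $\cE$ be the event that, for each $i$, exactly $\lfloor (\delta + d_i)k \rfloor$ coordinates of group $i$ are selected. By Stirling's formula,
$$
\Prob(\cE) = e^{-k\Ent(D) + o(k)} \geq n^{-\theta} \qquad\text{for a fixed $\theta < 1$}.
$$
Condition on any values of the selectors in $T$ that belong to $\cE$. The dilation $H_B$ of $B$ has a unit vector $z$ with $H_B Dz = yz$, since $y$ is an eigenvalue of $D^{1/2}H_B D^{1/2}$. Let $v_0$ equal $z_i/\sqrt{k}$ on group $i$ and vanish outside $T$. Then $|P_T H\Xi v_0 - yv_0| = O(1/k)$. Take $w_1 = P_{T^c}H\Xi v_0$ and $v = v_0 + \sum_{t=1}^p y^{-t}w_t$. We have $\norm{v} \geq 1$, and
$$
H\Xi v - yv = (P_T H\Xi v_0 - yv_0) + \sum\nolimits_{t=1}^p y^{-t}P_T H\Xi w_t + y^{-p}w_{p+1}.
$$
By Lemma~\ref{lem:prop}, this has norm at most $(\sigma/y)^p + o(1)$.

\emph{Case 2: $\kappa(c) \leq \sigma$.} Put $y = \sigma$ and $T = \emptyset$, and let $\cE$ be the sure event. Let $W$ be the completion of the $1 \times 1$ zero matrix. Start from a unit vector $w_1$, and take $v = \sum_{t=1}^p \sigma^{1-t}w_t$. Then $\norm{v}^2 = p + o(1)$, while $H\Xi v - yv = \sigma^{1-p}w_{p+1} - \sigma w_1$ has norm at most $2\sigma + o(1)$.

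In both cases, write $\zeta = H\Xi v - yv$. Given $\eta > 0$, we can choose $p$ so that $\norm{\zeta} \leq \eta\norm{v}$ and $\norm{v} \geq 1$ for large $n$. Moreover, $|v|$ is bounded pointwise by a constant independent of $n$.

Put $g = Rv$. From $H^2 = I$ we get $Hv = (\Xi v - H\zeta)/y$. Since $R\Xi = (1-\delta)R$,
$$
Xg = R(H\Xi v + \delta Hv) = J(y)\,g + R\bigl( \zeta - (\delta/y)H\zeta \bigr).
$$
Also $\norm{g} \geq \norm{\Xi v} - \delta\norm{v} \geq (y - \delta - \eta)\norm{v}$, and $y \geq \sigma > \delta$. For small $\eta$, we conclude that $\norm{g}$ is bounded below and that $\norm{Xg} \geq (J(y) - \eps/3)\norm{g}$. Consequently,
$$
\E\Bigl[ \bigl( \norm{X}^2 - (J(y) - 2\eps/3)^2 \bigr)|g|^2 \Bigr] \geq (\eps/3)^2\norm{g}^2.
$$
The integrand is bounded above, so $\norm{X} > J(y) - 2\eps/3$ with conditional probability bounded below. In either case, then, $\norm{RWR} > \Phi(\delta,c) - \eps$ with probability $\Omega(n^{-\theta})$ for some $\theta < 1$.

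The order of $W$ is $O(\log^3 n)$. Let $A_n$ be the direct sum of as many copies of $W$ as will fit, padded with zeros. There are $n^{1-o(1)}$ independent trials, so one of them succeeds with probability tending to one.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}

Let $\norm{B} \leq 1$ and $\rho \geq 1$, and define $s$ by $1/s = 1/2 + 1/(2\rho)$. The Riesz--Thorin theorem bounds the norm of $B : \ell_s \to \ell_{s'}$ by $\mnorm{B}^{1/\rho}$. H\"older's inequality then gives
\begin{equation} \label{eq:RT}
\Vert D^{1/2}BD^{1/2} \Vert^\rho \leq \mnorm{B} \sum\nolimits_j d_j^\rho.
\end{equation}
In the other direction, the $1 \times 1$ example $B = 1$, $D = y$ shows that $\kappa(h(y)) \geq y$. Since $h(1-\delta) = \ell$ and $\kappa \leq 1-\delta$, we have $\kappa(\ell) = 1-\delta$.

\begin{proof}[Proof of (a)]
Pinsker's inequality $h(d) \geq 2d^2$ and \eqref{eq:RT} give $\kappa(c)^2 \leq c/2$. Take $c_0 = \max\{c : \kappa(c) \leq \sigma\}$, which exists because $\kappa$ is continuous and $\kappa(\ell) > \sigma$.
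\end{proof}

\begin{proof}[Proof of (b) and (c)]
Fix $y \in [1-2\delta, 1-\delta)$, and put $\rho = yh'(y)/h(y)$. We first check that $\rho \geq 2$. The function $g(d) = dh'(d) - 2h(d)$ satisfies $g(0) = g'(0) = 0$ and $g''(d) = dh'''(d)$, where
$$
h''(d) = \frac{1}{(\delta+d)(1-\delta-d)}.
$$
Thus $g$ is concave and negative on $(0, 1/2-\delta]$ and convex afterward. Direct calculation gives $g(1-2\delta) = 0$, so $g(y) \geq 0$.

The function $\psi(d) = h(d) - h(y)(d/y)^\rho$ vanishes together with its derivative at $0$ and at $y$. By Rolle's theorem, $\psi''$ has two zeros $d_- < d_+$ in $(0,y)$. The product $d^{\rho-2}(\delta+d)(1-\delta-d)$ is strictly log-concave, so $\psi''$ is negative between these zeros and positive elsewhere. Convexity gives $\psi \geq 0$ on $[0,d_-]$ and on $[d_+,1-\delta]$, and concavity gives it in between. Now \eqref{eq:RT} yields $\kappa(h(y)) \leq y$, so equality holds.

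This proves the first claim in (c). Since $J(1-\delta) = 1$, it also proves (b). The second claim in (c) follows because $\delta \geq (5-\sqrt5)/10$ means that $\sigma \geq 1-2\delta$.
\end{proof}

\begin{proof}[Proof of (d)]
The inequalities $1 - 1/x \leq \log x \leq x - 1$ give
\begin{equation} \label{eq:h}
0 \leq h(d) - \bigl[ (\delta+d)\log(1+d/\delta) - d \bigr] \leq 2d^2,
\end{equation}
and hence $\frac12 d\log(1+d/\delta) \leq h(d) \leq 3d\log(1+d/\delta)$. For $\sigma \leq y \leq 1-\delta$, put
$$
\Gamma(y) = y\sqrt{\ell\log(1+y^2/\delta)}.
$$
We show that $\kappa(c) \geq y$ when $c \geq 7\Gamma(y)$, and that $\kappa(c) \leq y/2$ when $c$ is a small multiple of $\Gamma(y)$.

For the first claim, let $B$ be the adjacency matrix of the complete bipartite graph with parts of sizes $k_1$ and $k_2$, divided by $\sqrt{k_1k_2}$. Tilt the two parts by $d_1 = 1-\delta$ and $d_2 = y^2/(1-\delta)$. Then $\Vert D^{1/2}BD^{1/2} \Vert = y$. As $k_1/k_2 \to h(d_2)/h(d_1)$, the cost $\mnorm{B}\Ent(D)$ tends to $2\sqrt{h(d_1)h(d_2)} < 7\Gamma(y)$.

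For the second claim, let $(B,D)$ be feasible in \eqref{eq:kappa}. Split $D = D_1 + D_2 + D_3$ according to whether an entry lies in $[0,(y/12)^2]$, in $((y/12)^2, y/12]$, or above $y/12$. In $D^{1/2}BD^{1/2}$, the terms that involve $D_1$ have total norm at most $y/6$, and $\Vert D_2^{1/2}BD_2^{1/2} \Vert \leq y/12$. Put $t_i = \mnorm{B}\tr D_i$. The Frobenius norm gives $\Vert D_i^{1/2}BD_j^{1/2} \Vert \leq \sqrt{t_it_j}$. The lower bound on $h$ gives
$$
t_2 \lesssim \frac{c}{\log(1+y^2/\delta)} \qquad\text{and}\qquad t_3 \lesssim \frac{c}{\log(1+y/\delta)} \leq \frac{2c}{\ell}.
$$
Since $\log(1+y^2/\delta) \leq \ell$, we obtain $\kappa(c) \leq y/4 + \C cy/\Gamma(y)$ with a universal constant $\C$.

It follows that $c_0 \asymp \Gamma(\sigma) \asymp \sqrt{\delta\ell}$. For $c_0 < c < \ell$, it also follows that $c \asymp \Gamma(\kappa(c))$, while $\Phi(\delta,c) \asymp \kappa(c)$. Inverting $\Gamma$ gives the stated formula in this range. For $c \leq c_0$ the formula has order $\sqrt\delta$, and for $c \geq \ell$ it has order one, in agreement with (a) and (b).
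\end{proof}

\begin{proof}[Proof of (e)]
By \eqref{eq:scale}, $\kappa(c) \geq (1-\delta)c/\ell$ once $\ell \geq c$. Conversely, split a tilt at the level $\ell^{-3}$. The small entries contribute at most $2\ell^{-3/2}$ to the norm. By \eqref{eq:h}, the others satisfy $h(d) \geq (1-o(1))\ell d$, so \eqref{eq:RT} with $\rho = 1$ bounds their contribution by $(1+o(1))c/\ell$. Thus $\kappa(c) \sim c/\ell$, and $\sigma^2/\kappa(c)$ is negligible in comparison.
\end{proof}

\end{document}
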